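# A thin rod on a thin plate in nonlinear elasticity: the junction law for all exponents and all thickness ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hyperelastic rod of radius $r$ standing on a plate of thickness $h$, with an energy of $p$-growth and loads that induce bending–torsion moments. Ferreira and Zappale found the limit when $h\sim r^2$, when $p>2$ and $h^{p+1}\gg r^2$, and when $p\le2$ and $h\ll r^{p+2}$. We determine the junction law for every $p\in(1,\infty)$ and every relative rate of $r,h\to0$. For $p\le 2$ there is a critical thickness, $r^p$ if $p<2$ and $r^2|\log r|$ if $p=2$. Below it the two parts decouple, above it they are pinned together, and at it they are joined by a nonlinear capacitary spring. We also show that a stiff one-well plate is rigid at every rate, and that the optimal general condition for two wells is $h\gg r$. Finally, we identify all the limit models with a stiff rod.

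## 1. Setting and previous results

Let $\omega^a,\omega^b\subset\mathbb R^2$ be bounded Lipschitz domains containing $0$. Let $L>0$, $r=r_n\to0$ and $h=h_n\to0$. The body consists of the rod $r\omega^a\times(0,L)$ and the plate $\omega^b\times(-h,0)$. Write $x=(x',x_3)$ and
$$I=(-1,0),\qquad \Omega^a=\omega^a\times(0,L),\qquad \Omega^b=\omega^b\times I.$$
After rescaling, a deformation is a pair $u\in W^{1,p}(\Omega^a;\mathbb R^3)$, $v\in W^{1,p}(\Omega^b;\mathbb R^3)$ with
$$u(x',0)=v(rx',0)\quad\text{for a.e. }x'\in\omega^a. \tag{1.1}$$
The scaled gradients are $\nabla_ru=(r^{-1}\nabla'u\,|\,\partial_3u)$ and $\nabla^hv=(\nabla'v\,|\,h^{-1}\partial_3v)$. We write $\langle f\rangle_E$ for the mean of $f$ over $E$, $B_\rho$ for the disc of radius $\rho$ about $0$, and a dot for $d/dx_3$. All limits of ratios of parameters are assumed to exist in $[0,\infty]$, as they do along a subsequence.

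Put $\ell=\lim h/r^2$. As in [FZ], we use the weights
$$(\alpha,\beta)=(1,h/r^2)\ \text{ if }\ell>0,\qquad(\alpha,\beta)=(r^2/h,1)\ \text{ if }\ell=0.$$
The standing assumptions are the following.

**(G)** $1<p<\infty$, and $W:\mathbb R^{3\times3}\to[0,\infty)$ is Borel with $c|F|^p-C\le W(F)\le C(1+|F|^p)$.

**(B)** The boundary data satisfy $\varphi_n^a\rightharpoonup\varphi^a$ and $\varphi_n^b\rightharpoonup\varphi^b$ in $W^{1,p}$, and $|\nabla_r\varphi^a_n|^p$, $|\nabla^h\varphi_n^b|^p$ are equi-integrable. If $\ell=\infty$, then $\varphi_n^b=(x',hx_3)$ and $W(\mathrm{Id})=0$. If $\ell=0$, then $\varphi_n^a=(rx',x_3)$ and $W(\mathrm{Id})=0$.

For $0<\ell<\infty$, the condition $W\ge0$ can be arranged by adding a constant. Define
$$\mathcal R_n(u)=\alpha\int_{\Omega^a}W(\nabla_ru),\qquad \mathcal P_n(v)=\beta\int_{\Omega^b}W(\nabla^hv)$$
if $u=\varphi^a_n$ on $\omega^a\times\{L\}$, respectively $v=\varphi_n^b$ on $\partial\omega^b\times I$, and $+\infty$ otherwise. The energy of the structure is
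$$\mathcal F_n(u,v)=\mathcal R_n(u)+\mathcal P_n(v)\ \text{ if (1.1) holds},\qquad +\infty\ \text{ otherwise}.$$

The moments act on the Cosserat fields
$$a_n[u](x_3)=\langle r^{-1}\nabla'u(\cdot,x_3)\rangle_{\omega^a},\qquad b_n[v](x')=\int_Ih^{-1}\partial_3v\,dx_3 .$$
We write $u_n\to\mathbf u=(u,a)$ if $u_n\rightharpoonup u$ in $W^{1,p}$ and $a_n[u_n]\rightharpoonup a$ in $L^p$. The notation $v_n\to\mathbf v=(v,b)$ is analogous. All $\Gamma$-limits refer to these convergences.

Sequences of bounded energy are precompact, and their limits satisfy $u=u(x_3)$ and $v=v(x')$. We consider only such limit states. On such sequences the convergence is that of the metric space $L^p\times W^{-1,p}$. Hence $\Gamma$-limits exist along subsequences, and upper $\Gamma$-limits are lower semicontinuous.

### Energy wells

Put $K_0=SO(3)$ and $K_1=SO(3)A$. Some results use the following hypothesis from [FZ].

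**(K)** $W\ge c\operatorname{dist}^p(\cdot,K)$, where either $K=K_0$, or $K=K_0\cup K_1$ with strongly incompatible wells.

We use strong incompatibility only through the disjointness of the wells and the rigidity estimate (T3) in Section 3.

### Previous results

The limits of the separate parts are known when their weights stay bounded. Let $\mathcal CW$, $\mathcal QW$ and $\mathcal{QC}W$ be the convex, quasiconvex and cross-quasiconvex-convex envelopes of $W$. Then $\mathcal R_n$ and $\mathcal P_n$ $\Gamma$-converge to
$$\mathcal R(\mathbf u)=|\omega^a|\int_0^L\mathcal CW(a|\dot u),\quad\text{subject to }u(L)=\varphi^a(L),\qquad\text{if }\ell>0, \tag{1.2}$$
$$\mathcal P(\mathbf v)=(\lim\beta)\int_{\omega^b}\mathcal{QC}W(\nabla v|b),\quad\text{subject to }v=\varphi^b\text{ on }\partial\omega^b,\qquad\text{if }\ell<\infty. \tag{1.3}$$
In (1.2), the lower bound is Jensen's inequality. The upper bound is [FZ, Theorem 3.5] with the data $\varphi_n^a+(1-x_3/L)(u(0)-\varphi^a(0))$. For (1.3), see [BFM1, BFM2], and [FZ, Lemma 5.3] for the boundary values.

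The coupled problem with $0<\ell<\infty$ was treated in [GGLM] for convex scalar energies, and in [GZ] for nonconvex energies without Cosserat fields. For the present model, the best results I know are those of Ferreira and Zappale [FZ, Theorems 1.1, 1.3, 1.5].

1. If $0<\ell<\infty$, the limit is the sum of (1.2) and (1.3), with the constraint $u(0)=v(0)$ when $p>2$.
2. If (K) holds, $p>2$ and $h^{p+1}/r^2\to\infty$, the plate is rigid and the string is pinned to it.
3. If (K) holds, $p\le2$ and $h/r^{p+2}\to0$, the rod is rigid and decouples from the membrane.

Their Remarks 1.4 and 1.6 identify the construction of recovery sequences as the obstacle for the other exponents.

Carvalho, Matias and Zappale [CMZ] later treated linear growth, with some further results for $p>1$, without Cosserat fields. For $\ell\in\{0,\infty\}$ their main theorem assumes $W(F)\ge c|F-\mathrm{Id}|$, which excludes frame indifference. For $\ell=\infty$ it covers the two noncritical cases $h/r\to0$ and $h/r\to\infty$. Logarithmic effects at rod–plate junctions appear for a scalar linear equation in [BCN].

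## 2. New results

Define
$$\kappa=\lim\frac h{r^p}\ \ (p<2),\qquad \kappa=\lim\frac{h}{r^2|\log r|}\ \ (p=2),\qquad\kappa=\infty\ \ (p>2).$$
If $\kappa>0$, then $p>2$ or $\ell=\infty$. In either case limits $v$ of bounded-energy sequences are continuous (see (4.1)), so $v(0)$ is defined.

**Theorem 1 (junction law).** *Assume (G) and (B). Let $\mathcal R_n$ and $\mathcal P_n$ $\Gamma$-converge to $\mathcal R$ and $\mathcal P$.*

*(a) If $\kappa=0$, then $\mathcal F_n$ $\Gamma$-converges to $\mathcal R(\mathbf u)+\mathcal P(\mathbf v)$.*

*(b) If $\kappa=\infty$, then $\mathcal F_n$ $\Gamma$-converges to $\mathcal R(\mathbf u)+\mathcal P(\mathbf v)$ subject to $u(0)=v(0)$.*

*(c) If $0<\kappa<\infty$, then along a subsequence $\mathcal F_n$ $\Gamma$-converges to*
$$\mathcal R(\mathbf u)+\mathcal P(\mathbf v)+J\big(u(0)-v(0)\big),\qquad\text{where }c|z|^p\le J(z)\le C|z|^p .$$
*Suppose also that $W^\infty(F)=\lim_{t\to\infty}t^{-p}\mathcal QW(tF)$ exists for all $F$, and put $G(F')=\min_{d\in\mathbb R^3}W^\infty(F'|d)$. Then the whole sequence converges and $J=\kappa\Phi$. For $p<2$, with $p^*=2p/(2-p)$,*
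$$\Phi(z)=\inf\Big\{\int_{\mathbb R^2}\mathcal QG(\nabla w):\ w\in L^{p^*}(\mathbb R^2;\mathbb R^3),\ \nabla w\in L^p,\ w=z\text{ on }\omega^a\Big\}. \tag{2.1}$$
*For $p=2$,*
$$\Phi(z)=\inf\Big\{T\int_{B_{e^T}}G(\nabla w):\ T>0,\ w\in W_0^{1,2}(B_{e^T};\mathbb R^3),\ w=z\text{ on }B_1\Big\}. \tag{2.2}$$

Theorem 1 does not use (K). As an example, $W=\operatorname{dist}^p(\cdot,K)$ has $W^\infty(F)=|F|^p$. Then $J(z)=\kappa\operatorname{Cap}_p(\omega^a)|z|^p$ for $p<2$, and $J(z)=2\pi\kappa|z|^2$ for $p=2$.

The next results identify the limit of the stiff part.

**Theorem 2 (stiff plate).** *Assume (G), (B), (K) and $\ell=\infty$. Suppose that one of the following holds:*

*(i) $K=K_0$;*

*(ii) $|Ae|<1$ for some unit vector $e\perp e_3$;*

*(iii) $h/r\to\infty$.*

*Then $\sup_n\mathcal P_n(v_n)<\infty$ implies $\nabla^hv_n\to\mathrm{Id}$ in $L^p$. The $\Gamma$-limit $\mathcal P$ is $0$ at $((x',0),e_3)$ and $+\infty$ elsewhere.*

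**Proposition 3 (the rate in (iii) is optimal).** *Let $p>2$, $A=\operatorname{diag}(1,\frac43,2)$ and $W=\operatorname{dist}^p(\cdot,K_0\cup K_1)$. These wells are strongly incompatible. If $\ell=\infty$ and $h\le Cr$, there are $v_n\to((x',0),b)$ with $\sup_n\mathcal P_n(v_n)<\infty$, where $b=\frac32e_3$ on a rectangle and $b=e_3$ elsewhere.*

For the stiff rod, put
$$\theta=\lim r^{p+2}/h,\qquad\mu=\lim r^3/h,\qquad M=(a|\dot u).$$
In the two-well case, for $\{i,j\}=\{0,1\}$, let $\sigma_{ij}$ be the infimum of $\int_{\omega^a\times\mathbb R}W(\nabla U)$ over Sobolev maps whose gradient is a constant matrix in $K_i$ for $y_3\ll0$ and a constant matrix in $K_j$ for $y_3\gg0$. Define $\sigma_*$ like $\sigma_{10}$, with the additional constraint $\nabla U=\mathrm{Id}$ for $y_3>0$. For $\chi:(0,L)\to\{0,1\}$ with finitely many jumps, set
$$\Sigma(\chi)=\sum_{\text{jumps }t}\sigma_{\chi(t-)\chi(t+)}+\sigma_*\chi(L-).$$

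**Theorem 4 (stiff rod).** *Assume (G), (B), (K) and $\ell=0$. In each case below, $\mathcal R_n$ $\Gamma$-converges to the stated $\mathcal R$. It equals $+\infty$ unless $u(L)=Le_3$ and the stated constraint holds.*

*(i) If $\theta=\infty$, then $\mathcal R=0$ subject to $M=\mathrm{Id}$. Bounded energy implies $\nabla_ru_n\to\mathrm{Id}$ in $L^p$.*

*(ii) Let $0<\theta<\infty$. Assume that $W$ is frame indifferent and that $W(\mathrm{Id}+F)=V(F)+o(|F|^p)$ as $F\to0$, with $V$ convex and positively $p$-homogeneous. Then*
$$\mathcal R=\theta\int_0^Lq(M^T\dot M),\quad\text{subject to }M\in W^{1,p}((0,L);SO(3)),\ M(L)=\mathrm{Id},$$
*where*
$$q(S)=\inf_{g\in\mathbb R^3,\ \phi\in W^{1,p}(\omega^a;\mathbb R^3)}\int_{\omega^a}V\big(\nabla'\phi\,|\,S(x',0)+g\big)\,dx'.$$

*(iii) Let $\theta=0$ and $W\le C\operatorname{dist}^p(\cdot,K)$.*

- *If $K=K_0$ or $\mu=\infty$, then $\mathcal R=0$ subject to $M\in\operatorname{co}K_0$ a.e.*
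- *If $\mu=0$, then $\mathcal R=0$ subject to $M\in\operatorname{co}K$ a.e.*
- *For two wells and $0<\mu<\infty$, $\ \mathcal R=\mu\inf\{\Sigma(\chi): M(t)\in\operatorname{co}K_{\chi(t)}\text{ a.e.}\}$.*

The expansion in (ii) holds if $p=2$ and $W$ is $C^2$ near $\mathrm{Id}$. It also holds for $W=\operatorname{dist}^p(\cdot,K)$ and any $p$. For an isolated rod with $p=2$, the bending and phase-boundary theories are due to Mora and Müller [MM1, MM2]. Theorem 4 adapts their methods to general $p$ and a clamped end. The coupling to the plate comes from Theorem 1.

For a one-well material satisfying the hypotheses above, we obtain the complete diagram below. Here $h_*=r^p$ for $p<2$ and $h_*=r^2|\log r|$ for $p=2$.

| Thickness | Rod | Plate | Junction for $p\le2$ |
|---|---|---|---|
| $h\ll r^{p+2}$ | rigid | membrane | decoupled |
| $h\sim r^{p+2}$ | bending–torsion | membrane | decoupled |
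| $r^{p+2}\ll h\ll r^2$ | inextensible string | membrane | decoupled |
| $h\sim r^2$ | elastic string | membrane | decoupled |
| $r^2\ll h\ll h_*$ | elastic string | rigid | decoupled |
| $h\sim h_*$ | elastic string | rigid | spring $J$ |
| $h\gg h_*$ | elastic string | rigid | pinned |

For $p>2$ the last three rows merge into $h\gg r^2$, and the junction is pinned in every row.

**Corollary 5 (loads).** *Let $\mathcal F$ be the limit in Theorem 1. Let $\mathcal L_n$ be linear functionals such that*
$$|\mathcal L_n(u,v)|\le C\big(\|u\|_{W^{1,p}}+\|a_n[u]\|_p+\|v\|_{W^{1,p}}+\|b_n[v]\|_p\big)$$
*and $\mathcal L_n(u_n,v_n)\to\mathcal L(\mathbf u,\mathbf v)$ whenever $u_n\to\mathbf u$ and $v_n\to\mathbf v$. Then $\inf(\mathcal F_n-\mathcal L_n)\to\min(\mathcal F-\mathcal L)$. Almost minimizers are precompact, and their cluster points minimize $\mathcal F-\mathcal L$.*

*Proof.* We have $\mathcal F\not\equiv\infty$: a stiff part can be left undeformed, and (1.2), (1.3) allow the junction value of the other part to be chosen freely. Since $p>1$, (G) and Poincaré's inequality then bound $\mathcal F_n$ along almost minimizers. The claim follows from the fundamental theorem of $\Gamma$-convergence. ∎

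The loads of [FZ], rewritten as in their Sections 3.2, 4 and 5, have this form. They consist of fixed bounded functionals, functionals of vanishing norm, and a term $\int_{\omega^a}k_n\cdot u(x',0)\,dx'$. When $k_n$ is bounded in $L^{p'}$, as is needed there too, this term converges along every subsequence on which $\int k_n$ does.

In particular, result 2 of Section 1 holds for **all $p>1$ whenever $h/r\to\infty$**, since this implies $\kappa=\infty$. By Proposition 3, it can fail for $h\le Cr$: take a large multiple of $\int b\cdot e_3$ as the load. Result 3 holds for **all $p>1$**, with the added constraint $v(0)=0$ when $p>2$.

One component functional is not computed here. For two wells with $|Ae|\ge1$ for all horizontal unit vectors $e$, and $r^2\ll h\le Cr$, I give no formula for $\mathcal P$. Theorem 1 still determines the junction law in that case.

## 3. Tools

**(T1) Relaxation** [D, Chapters 5, 8, 9]. Let $f$ be Borel with $0\le f\le C(1+|F|^p)$, and let $U$ be bounded and open. For $w\in W^{1,p}(U)$ there are $w_k\in w+W^{1,p}_0(U)$ with $w_k\to w$ in $L^p$ and $\int f(\nabla w_k)\to\int\mathcal Qf(\nabla w)$. The last functional is sequentially weakly lower semicontinuous, and
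$$|\mathcal Qf(F)-\mathcal Qf(H)|\le C(1+|F|+|H|)^{p-1}|F-H|. \tag{3.1}$$

**(T2) Decomposition** [FMP]. A bounded sequence in $W^{1,p}(U)$, with $U$ a bounded Lipschitz domain, has a subsequence that agrees, outside sets of vanishing measure, with a sequence $\tilde w_n$ for which $|\nabla\tilde w_n|^p$ is equi-integrable.

**(T3) Rigidity** ([FJM, CS, CM1, DLS]; in this form, [FZ, Theorem 2.6]). Let $K$ be as in (K), and let $U\subset\mathbb R^3$ be a bounded Lipschitz domain. For every $w\in W^{1,p}(U;\mathbb R^3)$ there is $F\in K$ with
$$\int_U|\nabla w-F|^p\le C_U\int_U\operatorname{dist}^p(\nabla w,K).$$
The constant is invariant under translations and dilations of $U$.

We also use a simple observation. Two bounded-energy sequences have the same limit if the difference of their scaled gradients tends to $0$ in measure. Indeed, this difference then tends to $0$ weakly in $L^p$, and the boundary values agree.

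## 4. Proof of Theorem 1

The method of cutting along a low-energy annulus, and capacitary formulas like (2.1) and (2.2), come from the theory of perforated media and sieves [AB, ABZ, S].

Apply (T1), for fixed $n$, separately in the physical rod and the physical plate. This preserves all boundary traces, hence also (1.1) and the Cosserat fields. So replacing $W$ by $\mathcal QW$ changes none of the $\Gamma$-limits. In this section we therefore assume $W=\mathcal QW$, so that (3.1) holds for $W$.

Fix $R\ge1$ with $\overline{\omega^a}\subset B_R$, and $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$. Put
$$\tau=\beta r^2,\qquad\Lambda=|\log r|,\qquad\mathcal A_\rho=B_{2\rho}\setminus\overline{B_\rho},\qquad E_n(w;U)=\beta\int_{U\times I}W(\nabla^hw).$$
For large $n$ we have $\beta\ge c$ and $h\le\tau\to0$.

Let $\gamma(\rho)=\rho^{2-p}$ if $p<2$, and $\gamma(\rho)=1/|\log\rho|$ if $p=2$. For $p\le2$ we have $\kappa=\lim\beta\gamma(r)$. If $\kappa<\infty$, then $h/r\to0$.

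For $p<2$, put $\xi_n(x')=\zeta(x'/(Rr))$. For $p=2$, put $T_n=\log(1/(\Lambda Rr))$, so that $T_n/\Lambda\to1$. In that case let $\xi_n$ equal $1$ on $B_{Rr}$, vanish outside $B_{1/\Lambda}$, and be harmonic in between; its Dirichlet integral is $2\pi/T_n$. In both cases
$$\int|\nabla\xi_n|^p\le C\gamma(r).$$

### 4.1. Two lemmas on the plate

Let $v_n\to\mathbf v$ with $\mathcal P_n(v_n)\le C$. By (G),
$$|\nabla^hv_n|\le C+f_n,\qquad\|f_n\|_{L^p(\Omega^b)}\le C\beta^{-1/p}. \tag{4.1}$$
In particular $\nabla v\in L^\infty$ if $\ell=\infty$. Put $m_n(\rho)=\langle v_n\rangle_{\mathcal A_\rho\times I}$.

**Lemma 6.** *Let $\rho_n\to0$.*

*(a) If $p\le2$, then $|m_n(\rho_n)|^p\le C+C/(\beta\gamma(\rho_n))$.*

*(b) If $p>2$, or if $p\le 2$ and $\beta\gamma(\rho_n)\to\infty$, then $m_n(\rho_n)\to v(0)$.*

*(c) If $U\subset\omega^b$ and $|U|\ge cr^2$, then $\big\langle|v_n(x)-v_n(x',0)|\big\rangle_{U\times I}\le Ch^{1-1/p}$.*

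*Proof.* Apply Poincaré's inequality to $\int_Iv_n\,dx_3$ on $B_{4\rho}\setminus B_\rho$. For $\rho\le\rho'\le2\rho$ it gives
$$|m_n(\rho)-m_n(\rho')|\le C\rho+C\rho^{1-2/p}\|f_n\|_{L^p((B_{4\rho}\setminus B_\rho)\times I)}.$$
Sum over dyadic radii and use Hölder's inequality; the annuli have bounded overlap. For $\rho\le\delta$, with $\delta$ small, we get
$$|m_n(\rho)-m_n(\delta)|\le C\delta+C\beta^{-1/p}\begin{cases}\rho^{1-2/p},&p<2,\\(1+\log(\delta/\rho))^{1/2},&p=2,\\ \delta^{1-2/p},&p>2.\end{cases} \tag{4.2}$$
For fixed $\delta$, $m_n(\delta)\to\langle v\rangle_{\mathcal A_\delta}$. This proves (a). In (b), $v$ is continuous, and we let first $n\to\infty$ and then $\delta\to0$.

The mean in (c) is at most $h\langle|\nabla^hv_n|\rangle_{U\times I}\le Ch+Ch\tau^{-1/p}$, and $\tau\ge h$. ∎

Call $[s_n,t_n]$ a *window* if $t_n/s_n\to\infty$ and $\beta t_n^2\to0$. The *standard window* is $[r\tau^{-1/8},r\tau^{-1/4}]$.

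**Lemma 7.** *For every window there are $\rho_n\in[s_n,t_n/2]$ such that $\hat v_n(x_3)=\langle v_n(\cdot,x_3)\rangle_{\mathcal A_{\rho_n}}$ satisfies*
$$\beta\int_{\mathcal A_{\rho_n}\times I}\Big(|\nabla^hv_n|^p+\frac{|v_n-\hat v_n|^p}{\rho_n^{p}}\Big)+\beta\int_{B_{2\rho_n}\times I}\big(1+|\nabla^h\hat v_n|^p\big)\to0. \tag{4.3}$$
*If $h\le s_n$, then (4.3) also holds with $\hat v_n$ replaced by the constant $m_n(\rho_n)$.*

*Proof.* By (4.1), $\beta\int_{B_{t_n}\times I}|\nabla^hv_n|^p\le C$. The number of disjoint annuli $\mathcal A_{2^js_n}\subset B_{t_n}$, $j\ge0$, tends to infinity. Choose one on which the first term of (4.3) tends to $0$.

This term controls $\rho_n^{-p}|v_n-\hat v_n|^p$ by Poincaré's inequality on horizontal slices. It controls $|\nabla^h\hat v_n|^p$ by Jensen's inequality. The last assertion follows from
$$\int_I|\hat v_n-m_n(\rho_n)|^p\le h^p\int_I|\nabla^h\hat v_n|^p.\qquad∎$$

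When $\kappa<\infty$, all our windows satisfy $s_n\ge r\ge h$, and we always take $\hat v_n=m_n(\rho_n)$. With $\zeta_n=\zeta(x'/\rho_n)$, define
$$v_n^{\rm out}=(1-\zeta_n)v_n+\zeta_n\hat v_n,\qquad v_n^{\rm in}=\zeta_n(v_n-\hat v_n).$$
By (G) and (4.3), $v_n^{\rm out}\to\mathbf v$ and
$$\mathcal P_n(v_n^{\rm out})\le\mathcal P_n(v_n)-E_n(v_n;B_{\rho_n})+o(1). \tag{4.4}$$
When $\hat v_n$ is constant, we also have
$$E_n(v_n^{\rm in};B_{t_n})\le E_n(v_n;B_{\rho_n})+o(1). \tag{4.5}$$

### 4.2. The function $J$

Let $0<\kappa<\infty$.

**The case $p<2$.** Put $W_n(F)=r^pW(F/r)$. By (3.1) and Arzelà–Ascoli, a subsequence converges locally uniformly. We call the limit $W^\infty$; it lies between $c|F|^p$ and $C|F|^p$. If the limit in Theorem 1(c) exists, the two functions agree and no subsequence is needed. Define $G$ and $\Phi$ from $W^\infty$ as in (2.1), and put $J=\kappa\Phi$. The bounds on $J$ follow from Sobolev's inequality and the competitor $z\,\zeta(\cdot/R)$.

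**The case $p=2$.** Put
$$J_n(z)=\inf\big\{E_n(w;B_{1/\Lambda}):\ w=z\text{ on }B_{Rr}\times I,\ w=0\text{ on }\partial B_{1/\Lambda}\times I\big\}.$$
Here $\beta/T_n\to\kappa$ and $\beta\Lambda^{-2}\to0$. Almost every horizontal slice of a competitor has Dirichlet integral at least $2\pi|z|^2/T_n$, with equality for $z\xi_n$. Hence
$$c|z|^2-o(1)\le J_n(z)\le C|z|^2+o(1),$$
and almost minimizers satisfy $\beta\int|\nabla^hw|^2\le C(1+|z|^2)$. Add $(z'-z)\xi_n$ to an almost minimizer. By (3.1) and Cauchy–Schwarz,
$$|J_n(z)-J_n(z')|\le C(1+|z|+|z'|)|z-z'|.$$
So a subsequence of $J_n$ converges locally uniformly, and we call the limit $J$.

Suppose that $W^\infty$ exists. We show that $J_n\to\kappa\Phi$. By (3.1), the convergence defining $W^\infty$ is uniform on the unit sphere. Thus $|W(F)-W^\infty(F)|\le\eta|F|^2+C_\eta$ for every $\eta>0$. Replacing $W$ by $W^\infty$ therefore changes $J_n(z)$ by $o(1)$.

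After dilation, almost every slice of a competitor is admissible in (2.2) with $T=T_n$. Since $G$ is $2$-homogeneous, this gives $J_n(z)\ge(\beta/T_n)\Phi(z)-o(1)$.

Conversely, fix $\eta>0$. By measurable selection and density, there are $T,w$ as in (2.2) and $d\in C_c^\infty(B_{e^T}\setminus\overline{B_1};\mathbb R^3)$ with $T\int W^\infty(\nabla w|d)\le\Phi(z)+\eta$. Extend $w$ and $d$ by zero. Put $k=\lfloor T_n/T\rfloor$ and $\lambda_j=Rre^{jT}$. Then
$$\frac1k\sum_{j=0}^{k-1}\Big(w(x'/\lambda_j)+\frac h{\lambda_j}x_3\,d(x'/\lambda_j)\Big)$$
is a competitor for $J_n(z)$. The gradients of the summands are supported in disjoint annuli, and $h/\lambda_j\le h/r\to0$. Its energy, computed with $W^\infty$, is therefore
$$\frac\beta k\Big(\int W^\infty(\nabla w|d)+o(1)\Big).$$
Since $\beta/k\to\kappa T$, we conclude that $J_n\to\kappa\Phi$.

### 4.3. The lower bound

Let $u_n\to\mathbf u$ and $v_n\to\mathbf v$. Passing to a subsequence, we may assume that $\mathcal F_n(u_n,v_n)$ has a finite limit. This limit is at least $\mathcal R(\mathbf u)+\mathcal P(\mathbf v)$, which settles the case $\kappa=0$.

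By compactness of the trace, $u_n(\cdot,0)\to u(0)$ in $L^p(\omega^a)$. By (1.1) and Lemma 6(c),
$$v_n(rx',x_3)\to u(0)\quad\text{in }L^1(\omega^a\times I). \tag{4.6}$$
Poincaré's inequality on $B_{2Rr}$ then gives
$$|m_n(Rr)-u(0)|\le o(1)+C\beta^{-1/p}r^{1-2/p}. \tag{4.7}$$
If $\kappa=\infty$, the right side tends to $0$, while $m_n(Rr)\to v(0)$ by Lemma 6(b). Hence $u(0)=v(0)$, as required.

Now let $0<\kappa<\infty$ and $z=u(0)-v(0)$. Apply Lemma 7 with the standard window if $p<2$, and with $[\Lambda^{-2},\Lambda^{-1}]$ if $p=2$. In both cases $\gamma(\rho_n)/\gamma(r)\to\infty$, so $m_n(\rho_n)\to v(0)$. Since $\liminf\mathcal P_n(v_n^{\rm out})\ge\mathcal P(\mathbf v)$, by (4.4) and (4.5) it remains to prove
$$\liminf E_n(v_n^{\rm in};B_{t_n})\ge J(z). \tag{4.8}$$
We may assume that these energies converge.

**The case $p=2$.** Apply Lemma 7 to $v_n$ again, with the window $[Rr,\Lambda r]$, to obtain $\rho_n'$. By (4.2), (4.7) and $\beta^{-1}\log\Lambda\to0$, we have $m_n(\rho'_n)\to u(0)$. Hence $z_n=m_n(\rho_n')-m_n(\rho_n)\to z$. The map
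$$\big(1-\zeta(x'/\rho_n')\big)v_n^{\rm in}+\zeta(x'/\rho_n')\,z_n$$
is a competitor for $J_n(z_n)$. By (4.3), its energy is at most $E_n(v_n^{\rm in};B_{t_n})+o(1)$. Since $J_n(z_n)\to J(z)$, (4.8) follows.

**The case $p<2$.** Put $w_n(x)=v_n^{\rm in}(rx',x_3)$, extended by zero. Then
$$E_n(v_n^{\rm in};B_{t_n})=\beta\gamma(r)\int_{B_{t_n/r}\times I}W_n\Big(\nabla'w_n\,\Big|\,\frac rh\partial_3w_n\Big). \tag{4.9}$$
We have $W_n(F)\ge c|F|^p-Cr^p$ and $r^p(t_n/r)^2=\beta t_n^2/(\beta\gamma(r))\to0$. Thus $\nabla'w_n$ is bounded and $\partial_3w_n\to0$ in $L^p(\mathbb R^2\times I)$.

By Sobolev's inequality on slices, a subsequence converges weakly in $W^{1,p}(B_N\times I)$, for every $N$, to a map $w(x')$ with $w\in L^{p^*}$ and $\nabla w\in L^p$. By (4.6), $w=z$ on $\omega^a$.

By coercivity, $G_n(F')=\min_dW_n(F'|d)$ converges to $G$ locally uniformly. Also $0\le G_n\le C(1+|F'|^p)$. Take $\tilde w_n$ from (T2) on $B_N\times I$; then $\tilde w_n\rightharpoonup w$. By equi-integrability,
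$$\int_{B_N\times I}G_n(\nabla'w_n)\ge\int_{B_N\times I}G(\nabla'\tilde w_n)-o(1)\ge\int_{B_N\times I}\mathcal QG(\nabla'\tilde w_n)-o(1).$$
The function $(F'|d)\mapsto\mathcal QG(F')$ is quasiconvex by Fubini's theorem. So the limit of (4.9) is at least $\kappa\int_{B_N}\mathcal QG(\nabla w)$. Letting $N\to\infty$ proves (4.8).

### 4.4. The upper bound

Let $(\mathbf u,\mathbf v)$ have finite limit energy. Take recovery sequences $u_n$ for $\mathcal R(\mathbf u)$ and $v_n$ for $\mathcal P(\mathbf v)$. We modify them so that (1.1) holds.

**Step 1: a good bottom face for the rod.** The functions
$$H_n(t)=\int_{\omega^a}\big(1+|r^{-1}\nabla'u_n(x',t)|^p\big)dx'$$
are bounded in $L^1(0,L)$, whereas $\int_\tau^{\sqrt\tau}dt/t\to\infty$. So there are $\delta_n\in(\tau,\sqrt\tau)$ with $\delta_nH_n(\delta_n)\to0$. We choose them so that the trace of $u_n$ at height $\delta_n$ lies in $W^{1,p}(\omega^a)$ and has gradient $\nabla'u_n(\cdot,\delta_n)$.

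If $\ell>0$, replace $u_n$ by $u_n(x',\max\{x_3,\delta_n\})$. Since $\alpha=1$, this costs at most $C\delta_nH_n(\delta_n)\to0$.

If $\ell=0$, extend $u_n$ by $(rx',x_3)$ for $x_3>L$, and replace it by $u_n(x',x_3+\delta_n)-\delta_ne_3$. This preserves the boundary condition. It does not increase the energy, because $W(\mathrm{Id})=0$.

In both cases $u_n$ remains a recovery sequence. Its bottom trace $g_n$ satisfies
$$\bar g_n:=\langle g_n\rangle_{\omega^a}\to u(0),\qquad\tau\int_{\omega^a}|r^{-1}\nabla g_n|^p\to0 .$$

**Step 2: it suffices to match the mean.** Extend $g_n-\bar g_n$ to $\psi_n\in W_0^{1,p}(B_R)$ with $\|\nabla\psi_n\|_p\le C\|\nabla g_n\|_p$. Then $\Psi_n(x)=\psi_n(x'/r)$ satisfies $\beta\int|\nabla^h\Psi_n|^p\to0$.

Let $\tilde v_n$ be any plate sequence of bounded energy. By (4.1), $\beta\int_{B_{Rr}\times I}(1+|\nabla^h\tilde v_n|^p)\le C$. So (3.1) and Hölder's inequality give
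$$\mathcal P_n(\tilde v_n+\Psi_n)=\mathcal P_n(\tilde v_n)+o(1).$$
If $\tilde v_n=\bar g_n$ on $r\omega^a\times\{0\}$, then $(u_n,\tilde v_n+\Psi_n)$ satisfies (1.1). It remains to arrange this constant trace.

**Step 3: flattening the plate.** Apply Lemma 7 with the window $[\Lambda^{-1},\Lambda^{-3/4}]$ if $p=2$ and $\kappa<\infty$; this is a window because $\beta\le C\Lambda$. In all other cases use the standard window.

By (4.4), $v_n^{\rm out}$ is still a recovery sequence. Its top trace on $B_{\rho_n}$ is the constant $\hat v_n(0)$. The remaining mismatch is
$$z_n=\bar g_n-\hat v_n(0).$$
When $\kappa<\infty$, $v_n^{\rm out}$ is constant on $B_{\rho_n}\times I$ and $\gamma(r)/\gamma(\rho_n)\to0$.

**Step 4: removing the mismatch.**

*Case $\kappa=\infty$.* Lemma 6(b),(c) gives $\hat v_n(0)\to v(0)=u(0)$, so $z_n\to0$. We correct the part whose weight is $1$.

- If $\ell>0$, subtract $(1-x_3/L)z_n$ from $u_n$. This changes $g_n$ only by a constant.
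- If $\ell=0$, add $z_n\zeta(x'/\delta)$ to $v_n^{\rm out}$, with $\delta$ small and fixed.

By (3.1) the cost is $o(1)$.

*Case $\kappa=0$.* Use $v_n^{\rm out}+z_n\xi_n$. By Lemma 6(a), the additional energy is at most
$$C\beta\rho_n^2+C\beta\gamma(r)|z_n|^p\le o(1)+C\beta\gamma(r)+C\frac{\gamma(r)}{\gamma(\rho_n)}\to0 .$$

*Case $0<\kappa<\infty$.* By Lemma 6(b), $z_n\to z=u(0)-v(0)$.

If $p=2$, add to $v_n^{\rm out}$ an almost minimizer for $J_n(z_n)$, extended by zero. Since $\rho_n\ge1/\Lambda$, the cost is at most $J(z)+o(1)$.

If $p<2$, fix $\eta>0$. Competitors in (2.1) may be taken with compact support: multiply by $\zeta(\cdot/N)$ and use
$$N^{-1}\|w\|_{L^p(\mathcal A_N)}\le C\|w\|_{L^{p^*}(\mathcal A_N)}\to0.$$
Next apply (T1) to $G$ in a large disc minus $\overline{\omega^a}$, and then use measurable selection and density. We obtain $N\ge2R$, a map $w\in W_0^{1,p}(B_N)$ with $w=z$ on $\omega^a$, and $d\in C_c^\infty(B_N)$ such that $\int W^\infty(\nabla w|d)\le\Phi(z)+\eta$. Add to $v_n^{\rm out}$ the map
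$$w(x'/r)+\frac hr x_3\,d(x'/r)+(z_n-z)\xi_n(x').$$
Its top trace on $r\omega^a$ is $z_n$. It is supported over $B_{Nr}$, which lies in $B_{\rho_n}$ for large $n$. Rescale as in (4.9) and use $h/r\to0$. By dominated convergence, the cost is at most $\kappa(\Phi(z)+\eta)+o(1)$. Finally let $\eta\to0$.

By the observation at the end of Section 3, these corrections do not change the limit state. This proves Theorem 1. ∎

## 5. The stiff plate

### Proof of Theorem 2

We first find measurable $D_n:\Omega^b\to K$ such that
$$\|\nabla^hv_n-D_n\|_p\to0,\qquad|\{D_n\notin K_0\}|\to0. \tag{5.1}$$
For every unit vector $e\perp e_3$, the boundary condition gives $\int_{\Omega^b}(\nabla^hv_n)e=|\Omega^b|e$. Thus the first property in (5.1) alone implies
$$\int_{\Omega^b}(1-e\cdot D_ne)\to0. \tag{5.2}$$

In cases (i) and (ii), let $D_n$ be a nearest point of $K$ to $\nabla^hv_n$. The first property holds because $\beta\to\infty$. The second is trivial in case (i). In case (ii) it follows from (5.2) and
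$$1-e\cdot D_ne\ge(1-|Ae|)\mathbf 1_{\{D_n\in K_1\}}.$$

In case (iii) we count phase boundaries, as in the thin-film scaling law of [CM2]. Extend the physical deformation $y_n(x)=v_n(x',x_3/h)$ by the identity to $\mathbb R^2\times(-h,0)$. Then
$$\int\operatorname{dist}^p(\nabla y_n,K)\le Ch/\beta=Cr^2.$$
Tile the slab by cubes $P$ of side $h$, and take $F_P\in K$ from (T3). Cubes outside the plate have $F_P=\mathrm{Id}$. If $P$ and $P'$ share a face, (T3) on their union gives
$$h^3|F_P-F_{P'}|^p\le C\int_{P\cup P'}\operatorname{dist}^p(\nabla y_n,K).$$
So at most $Cr^2/h^3$ adjacent pairs lie in different wells.

Every row parallel to $e_1$ that contains a cube with $F_P\in K_1$ contains such a pair. Each row has at most $C/h$ cubes meeting the plate. Hence the cubes with $F_P\in K_1$ have total base area at most $Cr^2/h^2\to0$. The field $D_n$ equal to $F_P$ on each rescaled cube satisfies (5.1).

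To conclude, note that $|De-e|^2=2(1-e\cdot De)$ and $De_3=De_1\times De_2$ for $D\in SO(3)$. So (5.1) and (5.2), with $e=e_1,e_2$, give $D_n\to\mathrm{Id}$ in measure. Since $D_n$ is bounded, $\nabla^hv_n\to\mathrm{Id}$ in $L^p$. The recovery sequence is $(x',hx_3)$. ∎

### Proof of Proposition 3

By Matos's criterion (see [CM1]), a positive matrix $\operatorname{diag}(a_1,a_2,a_3)$ is strongly incompatible with $\mathrm{Id}$ if $\sum_i(1-a_i)(1-a_1a_2a_3/a_i)>0$. Here the sum is $2/3$.

We use a period-halving cascade of wrinkles, an idea from the theory of compressed films [BCDM]. After a translation and a dilation, which multiplies $h$ by a constant, we may assume $D=(0,2)\times(0,1)\subset\omega^b$. For $s\in[0,\pi/2]$ put
$$\vartheta_s(t)=2\arcsin\Big(\tfrac12\big(\cos s\,\sin2\pi t+\sin s\,\sin4\pi t\big)\Big).$$
This function is smooth, and it is odd and $1$-periodic in $t$. Moreover
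$$\int_0^1\cos\vartheta_s=\tfrac34,\qquad\int_0^1\sin\vartheta_s=0,\qquad\vartheta_{\pi/2}(t)=\vartheta_0(2t). \tag{5.3}$$

Choose $N$ with $4^{-N}\le h<4^{1-N}$, and put $\lambda_j=2^{-j-N}$. On the strip $4^{-j-1}\le x_1\le4^{-j}$, for $0\le j<N$, set
$$\Theta(x')=\vartheta_{s(x_1)}(x_2/\lambda_j),$$
where $s$ is affine with $s(4^{-j})=0$ and $s(4^{-j-1})=\pi/2$. Reflect evenly about $x_1=1$. By (5.3), $\Theta$ is continuous on $D_h=(4^{-N},2-4^{-N})\times(0,1)$.

Let $Z(x')$ be the rotation about $e_1$ through the angle $\Theta(x')$. Define
$$y(x')=x_1e_1+\tfrac43\int_0^{x_2}Z(x_1,t)e_2\,dt,\qquad w=y+2hx_3Ze_3 .$$
By (5.3), on the $j$-th strip $y-(x',0)=\lambda_jY(s(x_1),x_2/\lambda_j)$. Here $Y$ is a fixed smooth function, $1$-periodic in its second variable, with $Y(s,0)=0$. Hence
$$|\nabla^hw-ZA|\le C\big(\lambda_j4^j+h4^j+h/\lambda_j\big)\le C2^{j-N}.$$
Since $p>2$,
$$\int_{D_h\times I}W(\nabla^hw)\le C\sum_{j=0}^{N-1}4^{-j}2^{p(j-N)}\le Ch.$$

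The maps $y$ are uniformly Lipschitz, and $|y-(x',0)|\le Ch$ on $\partial D_h$. Put $\eta=\min\{1,\operatorname{dist}(x',\mathbb R^2\setminus D_h)/h\}$ and
$$v_n=\eta w+(1-\eta)(x',hx_3).$$
The transition region has area $O(h)$, and $\nabla^hv_n$ is bounded there. Thus $\mathcal P_n(v_n)\le C\beta h=Ch^2/r^2\le C$. Finally, $v_n\to(x',0)$ uniformly, and $2Ze_3\rightharpoonup\frac32e_3$ on $D$ by (5.3). ∎

## 6. The stiff rod: proof of Theorem 4

Here $\alpha\to\infty$, $\theta=\lim\alpha r^p$ and $\mu=\lim\alpha r$.

### Compactness and part (i)

Let $u_n\to\mathbf u$ with bounded energy. Extend $u_n$ by $(rx',x_3)$ for $x_3>L$, and put $U_n(y)=r^{-1}u_n(y',ry_3)$. For $j\ge0$ let
$$P_j=\omega^a\times(j,j+2),\qquad\epsilon_j=\int_{P_j}W(\nabla U_n).$$
Then $\sum_j\epsilon_j\le C/(\alpha r)$. By (T3) and the overlap of consecutive cells, there are $M_j\in K$ with
$$\int_{P_j}|\nabla U_n-M_j|^p\le C\epsilon_j,\qquad\sum_j|M_{j+1}-M_j|^p\le\frac C{\alpha r}. \tag{6.1}$$
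Also $M_j=\mathrm{Id}$ for $j\ge L/r$. By (6.1), the sequence $M_j$ changes well at most $C/(\alpha r)$ times. In particular, if $\mu=\infty$, then all $M_j$ lie in $K_0$ for large $n$.

Let $M^n=M_j$ on $[jr,(j+1)r)$, and let $\tilde M^n$ be the piecewise affine function with $\tilde M^n(jr)=M_j$. Then
$$\|\nabla_ru_n-M^n\|_p^p+\|M^n-\tilde M^n\|_p^p\le\frac C\alpha,\qquad\|\partial_3\tilde M^n\|_p^p\le\frac C{\alpha r^p}. \tag{6.2}$$
Hence $M^n\rightharpoonup M$ on $(0,L)$.

If $\theta=\infty$, then (6.2) and $\tilde M^n(L+r)=\mathrm{Id}$ give $\nabla_ru_n\to\mathrm{Id}$ in $L^p$. The recovery sequence is $(rx',x_3)$. This proves (i).

### Part (ii)

*Lower bound.* Here $\mu=\infty$, so $M^n\in SO(3)$. By (6.1) and (6.2), $M^n\to M$ uniformly, $M\in W^{1,p}((0,L);SO(3))$ and $M(L)=\mathrm{Id}$. Put $S=M^T\dot M$. Along a subsequence,
$$X_n:=r^{-1}\big((M^n)^T\nabla_ru_n-\mathrm{Id}\big)\rightharpoonup X\quad\text{in }L^p.$$

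The first two columns of $X_n$ form a gradient in $x'$. By Poincaré's inequality, those of $X$ equal $\nabla'\phi$ for some $\phi\in L^p(0,L;W^{1,p}(\omega^a))$. For $i=1,2$, in the sense of distributions,
$$\partial_i(M^nX_ne_3)=\partial_3\big((\nabla_ru_n)e_i\big)\to\dot Me_i.$$
Therefore $Xe_3=S(x',0)+g(x_3)$ for some $g$.

The truncations $\tilde X_n=X_n\mathbf 1_{\{|X_n|\le r^{-1/2}\}}$ also converge weakly to $X$. Frame indifference, the expansion of $W$ and the convexity of $V$ give
$$\liminf\mathcal R_n(u_n)\ge\theta\liminf\int V(\tilde X_n)\ge\theta\int V(X)\ge\theta\int_0^Lq(S).$$

*Upper bound.* The function $q$ is convex, with $0\le q(S)\le C|S|^p$. The solution of $\dot M=MS$, $M(L)=\mathrm{Id}$, depends continuously on $S\in L^p$. By lower semicontinuity of the upper $\Gamma$-limit, we may therefore assume that $S$ is a skew-symmetric step function.

On each step choose an almost optimal $g$ and a smooth almost optimal $\phi$. Multiply $\phi$ by a cutoff in $x_3$ that is compactly supported in the step and equals $1$ on most of it. For a given $\eta>0$, this yields a bounded $g(x_3)$ and a Lipschitz $\phi$ with $\phi(\cdot,L)=0$ such that
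$$X=(\nabla'\phi\,|\,S(x',0)+g)\quad\text{satisfies}\quad\int V(X)\le\int_0^L q(S)+\eta.$$
Set
$$u_n=u+rM(x',0)-r\int_{x_3}^LMg+r^2M\phi ,$$
where $M(x',0)$ denotes the matrix $M(x_3)$ applied to the vector $(x',0)$. The boundary condition holds, and $M^T\nabla_ru_n=\mathrm{Id}+rX+O(r^2)$ uniformly. Hence $u_n\to\mathbf u$ and $\mathcal R_n(u_n)\to\theta\int V(X)$. Let $\eta\to0$.

### Part (iii)

*Lower bound.* Since $M^n\rightharpoonup M$, we always have $M\in\operatorname{co}K$ a.e. If $\mu=\infty$, then $M\in\operatorname{co}K_0$ a.e.

It remains to treat two wells with $0<\mu<\infty$. The number of changes of well is bounded. Along a subsequence, their positions converge to a finite set $\mathcal Z\subset[0,L]$, and the well of $M^n$ is eventually constant on each compact subinterval of $(0,L)\setminus\mathcal Z$. This defines $\chi$, with finitely many jumps, such that $M\in\operatorname{co}K_\chi$ a.e.

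Any fixed interval in $(0,L)\setminus\mathcal Z$ corresponds to at least $c/r$ cells. So one of these cells has $\epsilon_j\le Cr$. In that cell, use a cutoff in $y_3$ to join $U_n$ to the affine map with gradient $M_j$ and the same mean. By (6.1), Poincaré's inequality and $W(F)\le C|F-M_j|^p$, this costs at most $C\epsilon_j\to0$.

Choose disjoint neighbourhoods of the jumps of $\chi$ and of $L$. In the neighbourhood of a jump $t$, perform this construction on both sides of $t$ and continue affinely. The result is a competitor for $\sigma_{\chi(t-)\chi(t+)}$. If $\chi(L-)=1$, the same construction to the left of $L$ gives, after translation, a competitor for $\sigma_*$. Since $\mathcal R_n(u_n)=\alpha r\int W(\nabla U_n)$, we obtain
$$\liminf\mathcal R_n(u_n)\ge\mu\Sigma(\chi).$$

*Upper bound.* Let $M\in\operatorname{co}K_\chi$ a.e., where $\chi\equiv0$ if $K=K_0$ or $\mu=\infty$. Choose an almost optimal profile $U_t$ for each jump $t$, and for $t=L$ if $\chi(L-)=1$.

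On an interval where $\chi=i$, the map $M$ is a weak-$*$ limit of $K_i$-valued step functions. Any two points of $K_i$ are joined by a smooth path in $K_i$. By lower semicontinuity of the upper $\Gamma$-limit, we may thus assume that:

- $M$ is smooth and $K_\chi$-valued between the jumps;
- on each side of each $t$, and near it, $M$ equals the corresponding end gradient of $U_t$;
- $M=\mathrm{Id}$ near $L$ if $\chi(L-)=0$.

Here $u$ is determined by $\dot u=Me_3$ and $u(L)=Le_3$.

Choose $N$ so that all profiles are affine for $y_3\ge N$ and for $y_3\le-N$. Up to an additive constant on each piece, set
$$u_n=rU_t\big(x',(x_3-t)/r\big)\ \text{ for }|x_3-t|\le Nr,\qquad u_n=u+rM(x',0)\ \text{ elsewhere}.$$
On each interface the two formulas differ by a constant. So we can choose the constants successively, starting at $x_3=L$, to match all traces and the boundary condition.

Outside the layers, $\nabla_ru_n=M+O(r)$, which costs $O(\alpha r^p)\to0$. The layers cost $\alpha r\sum_t\int W(\nabla U_t)$. Also $u_n\to\mathbf u$. The upper $\Gamma$-limit is therefore at most $\mu\Sigma(\chi)$ when $\mu<\infty$, and it is $0$ for every $\mu$ when $\chi\equiv0$.

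Finally, if $\mu=0$, this shows that every $K$-valued step function has zero cost. Such functions are weak-$*$ dense among the $\operatorname{co}K$-valued maps, which completes the proof. ∎
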